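\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lie}{\pounds}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Fo}{\mathsf{F}}
\newcommand{\lap}{\mathsf{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bT}{\bar{\Theta}}

\begin{document}

\title{Cosmological Perturbations of Generic Fluids to All Orders\\ without the Background Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitenti, Falciano and Pinto-Neto derived the quadratic Hamiltonian for the perturbations of a generic fluid in a Friedmann universe of any curvature, leaving the background off shell. In this paper we obtain, for compact spatial sections, the exact Hamiltonian of which theirs is the second order truncation. It is given in closed form, up to the solution of one linear elliptic equation, in variables for which the separation into background and perturbations is exactly canonical. The scalar, entropy and vorticity perturbations may have any amplitude. The tensor perturbation $h$ may lie in an open and dense subset of the transverse traceless tensors that give a positive metric. When $|h|\le1/3$ pointwise, the elliptic equation is solved by a convergent series. This bound involves no derivative of $h$ and is the same for every curvature, topology and volume. We extract the complete cubic Hamiltonian for arbitrary curvature, which is regular at the turning points of a closed universe. The construction also applies to Bianchi I and IX backgrounds.
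\end{abstract}

\maketitle

\section{Introduction}

If the homogeneous geometry of the early universe is to be quantized together with its inhomogeneities, the classical Friedmann equations cannot be used to simplify the action. One needs a Hamiltonian in which background and perturbations are canonical variables on the same footing~\cite{HH,PP}. Vitenti, Falciano and Pinto-Neto~\cite{VFP} found such a Hamiltonian, to second order in the perturbations, for a fluid with any equation of state, with entropy perturbations and with any spatial curvature. They left three problems open: scalar fields with a potential, Bianchi backgrounds, and the next order of perturbation theory around Friedmann models.

The quadratic theory has since been extended to scalar fields~\cite{FPV,CMM}, to several barotropic fluids~\cite{PPV}, and to Bianchi I and Kantowski-Sachs geometries~\cite{AOS,MM}. Less is known at higher order. Cubic Hamiltonians have been computed for scalar fields on a flat classical background~\cite{DS,GHP}. Kaya~\cite{Kaya} obtained an all-order Hamiltonian for the curvature perturbation around a classical solution, which is exact when the tensor modes are dropped. Thiemann~\cite{Thiemann} proposed to reduce exactly first and to expand afterwards, keeping the background dynamical. His reduced Hamiltonian is in general implicit, and is accessed through an iteration that he solves to third order in terms of the Taylor coefficients of the constraints.

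Our aim is to remove the truncation from the result of Ref.~\cite{VFP} while keeping its generality in the fluid and in the curvature. We shall obtain the exact Hamiltonian in closed form, tensor modes included, together with an explicit domain in which it is valid. Its quadratic term reproduces Ref.~\cite{VFP}. Its cubic term, which we give in full, solves the third problem above for compact sections. The same formula covers Bianchi I and IX backgrounds.

We follow the order of operations advocated in Ref.~\cite{Thiemann} and use two classical ingredients. The first is the choice of a velocity potential as time, which makes the particle number the Hamiltonian. For general fluids this is due to Demaret and Moncrief~\cite{DM}; see also Refs.~\cite{KSG,BK}. The second is a conformal transverse traceless gauge of the kind introduced in Refs.~\cite{Dirac,ADM}, with York's variables and decomposition~\cite{York}. The difficulty in combining them is the momentum constraint, whose coefficients contain the gradient of the tensor perturbation. The main new step is an identity that removes this gradient and leads to a universal bound.

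The paper has the following structure. Section~\ref{sec:geo} fixes the notation. In Sec.~\ref{sec:grav} we introduce the gravitational variables and solve the momentum constraint, and in Sec.~\ref{sec:fluid} we treat the fluid. The exact Hamiltonian is obtained in Sec.~\ref{sec:full} and expanded in Sec.~\ref{sec:exp}. Section~\ref{sec:comp} compares it with earlier results, and we then conclude. Appendix~\ref{app:bound} proves the bound, Appendix~\ref{app:gauge} shows that the gauge can be reached, Appendix~\ref{app:curv} expands the curvature, and Appendix~\ref{app:ms} recovers the Mukhanov-Sasaki form.

\section{Geometry and Conventions}
\label{sec:geo}

We set $8\pi G=c=1$. Space is a compact connected three-manifold $\Sigma$ without boundary. It carries a fixed reference metric $\gamma$, with connection $D$, Laplacian $\Delta$ and volume $V$. Unless stated otherwise $\gamma$ has constant curvature $K$, of any sign, and $\Delta_K\equiv\Delta+3K$. Fields are smooth. Indices, traces, dots and norms refer to $\gamma$, so that $|h|^2=h_{ij}h^{ij}$. Densities are divided by $\sqrt{\det\gamma}$, the symbol $\int$ alone means integration over $(\Sigma,\gamma)$, and $\|\cdot\|$ is the $L^2$ norm.

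The conformal Killing operator is
\begin{equation}
(\Lo\xi)_{ij}\equiv D_i\xi_j+D_j\xi_i-\tfrac23\gamma_{ij}\dv\xi .
\end{equation}
We call $\cX$ the space of vector fields that are $L^2$-orthogonal to its kernel. Every symmetric traceless tensor has a unique decomposition~\cite{York}
\begin{equation}\label{york}
\sigma=\Pi+\Lo W,\qquad W\in\cX,
\end{equation}
with $\Pi$ transverse and traceless (TT). The two terms are $L^2$-orthogonal.

The spacetime is foliated with lapse $N$ and shift $N^i$. The slices have metric $q_{ij}$, scalar curvature $R$, extrinsic curvature $\mathcal K_{ij}$, expansion $\Theta=q^{ij}\mathcal K_{ij}$ and volume density $v=\sqrt{\det q/\det\gamma}$. Upper indices on $q$, and on the metric $\hat g$ below, denote the inverse. The indices of $\mathcal K$ are raised with $q$.

\section{Gravitational Action}
\label{sec:grav}

With $\pi^{ij}=v(\mathcal K^{ij}-\Theta q^{ij})/2$, the Einstein-Hilbert action is~\cite{ADM}
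\begin{equation}
S_g=\int\!\dd t\int\left(\pi\cdot\dot q+NvE-\pi\cdot\lie_{\vec N}q\right),\qquad
E\equiv\tfrac12\left(R+\Theta^2-\mathcal K_{ij}\mathcal K^{ij}\right).
\end{equation}

\subsection{Canonical Variables}

We shall use spatial coordinates in which
\begin{equation}\label{gauge}
q=v^{2/3}\hat g,\qquad \hat g=\frac{g}{\det(1+h)^{1/3}},\qquad g=\gamma+h>0,\qquad h\ \text{TT}.
\end{equation}
Write $q=\Omega^2g$. Any momentum can be split as
\begin{equation}\label{mom}
\pi^{ij}=-\tfrac13v\Theta\,q^{ij}+\Omega^{-2}P^{ij},\qquad P=\sigma-\tfrac13(\sigma\cdot h)\gamma .
\end{equation}
Here $P\cdot g=0$, and $\sigma$ is the $\gamma$-traceless part of $P$, decomposed as in Eq.~\eqref{york}. Thus $\pi$ is equivalent to the triple $(\Theta,\Pi,W)$. For variations that preserve Eq.~\eqref{gauge} we have $q^{ij}\delta q_{ij}=2\delta v/v$ and $\Omega^{-2}P\cdot\delta q=\sigma\cdot\delta h$. Hence
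\begin{equation}\label{sympl}
\int\pi\cdot\delta q=\int\left(-\tfrac23\Theta\,\delta v+\Pi\cdot\delta h\right),
\end{equation}
and $W$ does not appear. In the same variables
\begin{equation}\label{E}
E=\frac{\Theta^2}{3}+\frac R2-\frac{2\tr\cA^2}{v^2},\qquad
\cA\equiv\left(\sigma-\tfrac13\,\sigma\cdot h\right)(1+h),
\end{equation}
where tensors are multiplied as matrices.

\subsection{Momentum Constraint}

Define the operator $\Mo$ by $(\Lo+\Mo)\xi=\lie_\xi g-\tfrac13(\tr\lie_\xi g)\,g$. This tensor is traceless because $\tr g=3$. Explicitly,
\begin{equation}\label{M}
\Mo\xi=\lie_\xi h-\tfrac23(h\cdot D\xi)\gamma-\tfrac23(\dv\xi+h\cdot D\xi)\,h .
\end{equation}
Let $j_i$ be the contribution of matter to the momentum constraint. Since $P\cdot g=0$, the smeared constraint is
\begin{equation}\label{C}
\cC(\xi)\equiv\int\left(\pi\cdot\lie_\xi q+j\cdot\xi\right)
=\int\left[I\cdot\xi+\sigma\cdot(\Lo+\Mo)\xi\right],\qquad I_i\equiv\tfrac23vD_i\Theta+j_i .
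\end{equation}
Its vanishing on $\cX$ is a linear equation for $W$,
\begin{equation}\label{W}
\int\Lo W\cdot(\Lo+\Mo)\xi=-\int\left(I\cdot\xi+\Pi\cdot\Mo\xi\right)\qquad\text{for all }\xi\in\cX .
\end{equation}
The left side is $\int W\cdot\Fo\xi$, where $\Fo\equiv-2\dv(\Lo+\Mo)$ is the Faddeev-Popov operator of the gauge. It maps $\cX$ into itself and depends on $h$ only. We call $h$ \emph{regular} if $\Fo$ is a bijection of $\cX$.

The operator $\Fo$ is elliptic whenever $g>0$. Indeed, for a unit covector $k$ its principal symbol acts on $y_i=g_{ij}\xi^j$ as twice the map
\[
y\mapsto y+\left(k-\tfrac23gk\right)(k\cdot y).
\]
This map has determinant $2-\tfrac23g(k,k)$, which is positive because $g(k,k)<\tr g=3$.

Along the segment $\lambda h$, $0\le\lambda\le1$, we therefore have a polynomial family of Fredholm operators between Sobolev completions of $\cX$. It is invertible at $\lambda=0$, so the index is zero. By the analytic Fredholm theorem it fails to be invertible for at most finitely many $\lambda\in[0,1]$. Invertibility is an open condition, and so \emph{the regular tensors form an open and dense subset of all TT tensors with $\gamma+h>0$}. For a regular $h$ the adjoint of $\Fo$ is also invertible, and Eq.~\eqref{W} has a unique smooth solution.

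We now locate a large region free of exceptions. Although $\Mo$ contains the term $\xi^kD_kh$, Appendix~\ref{app:bound} shows that for $W,\xi\in\cX$
\begin{equation}\label{bound}
\left|\int\Lo W\cdot\Mo\xi\right|\le r\,\|\Lo W\|\,\|\Lo\xi\|,\qquad
r=\tfrac52\eta+\tfrac13\eta^2,\qquad \eta\equiv\sup_\Sigma|h| .
\end{equation}
Define $W_m\in\cX$ recursively by
\begin{equation}\label{series}
\int\Lo W_0\cdot\Lo\xi=-\int\left(I\cdot\xi+\Pi\cdot\Mo\xi\right),\qquad
\int\Lo W_{m+1}\cdot\Lo\xi=-\int\Lo W_m\cdot\Mo\xi .
\end{equation}
Each step inverts only the fixed operator $\dv\Lo$. Taking $\xi=W_{m+1}$ gives $\|\Lo W_m\|\le r^m\|\Lo W_0\|$.

Derivatives are controlled as well. For complex $\mu$ with $|\mu|<1/r$, the form $\int\Lo W\cdot(\Lo+\mu\Mo)\xi^*$ is coercive on $\cX$. The corresponding operator is then elliptic and invertible in every Sobolev space, with an inverse holomorphic in $\mu$. The sum $\sum\mu^mW_m$ is the Taylor series of the solution, so it converges in all these spaces. For $\eta\le1/3$ we have $r\le47/54$, and we may set $\mu=1$.

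We have thus shown that \emph{every TT tensor with $|h|\le1/3$ is regular, and $W=\sum_mW_m$ converges geometrically with all its derivatives.} For $K\le0$ the constant $1/3$ can be raised to $1/2$. No condition is placed on $Dh$, $v$, $\Theta$, $\Pi$ or $j$. For $h=0$ the series has a single term.

\section{Fluid Action}
\label{sec:fluid}

As in Ref.~\cite{VFP} we use Schutz's Lagrangian~\cite{Schutz}. It is the pressure $p(\vartheta,s)$, a function of the specific enthalpy $\vartheta>0$ and the specific entropy $s$, with
\begin{equation}
\vartheta u_\mu=-\partial_\mu\varphi+b_\alpha\partial_\mu\chi^\alpha .
\end{equation}
One of the potentials $\chi^\alpha$ is $s$. The others, in any number, carry vorticity. The particle density $n$, temperature $\tau$ and energy density $\rho$ obey
\begin{equation}\label{thermo}
\dd p=n\,\dd\vartheta-n\tau\,\dd s=c_s^2\,\dd\rho+\iota\,\dd s,\qquad w\equiv\rho+p=n\vartheta .
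\end{equation}
We assume only that $p$ is smooth, $n>0$ and $0<c_s^2\le1$. A cosmological constant is included by adding a constant to $p$.

Let $\beta_i$ be the velocity of the fluid relative to the slices, $\beta$ its modulus and $\Gamma$ the Lorentz factor. The momenta are $\pi_\varphi=vn\Gamma$ and $\pi_\alpha=-\pi_\varphi b_\alpha$, and the action is
\begin{equation}
S_m=\int\!\dd t\int\left(\pi_\varphi\dot\varphi+\pi_\alpha\dot\chi^\alpha-NvE_m+vN^iJ_i\right),
\end{equation}
where
\begin{equation}
E_m=w\Gamma^2-p,\qquad J_i=w\Gamma^2\beta_i=-\frac{\pi_\varphi D_i\varphi+\pi_\alpha D_i\chi^\alpha}{v}.
\end{equation}

We shall need $n\Gamma$ as a function of $E_m$, $s$ and $Y\equiv q^{ij}J_iJ_j$. Keep these three quantities fixed, and regard
\[
Z\equiv E_m+p(\vartheta,s),\qquad G\equiv Z-n\vartheta-Y/Z
\]
as functions of $\vartheta$ on the interval where $Z>\sqrt Y$. A fluid state with the given data is the same thing as a zero of $G$, with $\beta=\sqrt Y/Z$. At such a zero $Z^2-Y=(n\Gamma\vartheta)^2$. From $\partial_\vartheta p=n$ and $\partial_\vartheta n=n/(c_s^2\vartheta)$ we find
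\[
\partial_\vartheta G=n\left(\frac{Y}{Z^2}-\frac1{c_s^2}\right)<0,\qquad
\partial_\vartheta\frac{Z^2-Y}{\vartheta^2}=-\frac{2ZG}{\vartheta^3}.
\]
The zero is therefore unique and simple, and it minimizes $(Z^2-Y)/\vartheta^2$. Consequently $n\Gamma=\cN(E_m,Y,s)$, where
\begin{equation}\label{N}
\cN(E,Y,s)\equiv\min_{\vartheta}\frac{\sqrt{[E+p(\vartheta,s)]^2-Y}}{\vartheta}
\end{equation}
and the minimum is taken over that interval.

Let $\cO$ be the set of triples $(E,Y,s)$ realized by fluid states. By the implicit function theorem $\cO$ is open in the half-space $Y\ge0$, and $\cN$ is smooth on it. Differentiating at the minimum gives
\begin{equation}\label{dN}
\partial_E\cN=\frac\Gamma\vartheta,\qquad \partial_Y\cN=-\frac1{2\vartheta^2\cN},\qquad \cN(E,0,s)=n(\rho=E,s).
\end{equation}
If $\rho$ ranges over $(0,\infty)$ and $p\to0$ as $\rho\to0$, then $G=E-\rho-Y/Z$ changes sign whenever $E>\sqrt Y$. In that case $\cO$ contains all data that satisfy the strict dominant energy condition.

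\section{Full Hamiltonian}
\label{sec:full}

\subsection{Reduction of the Constraints}
\label{sec:red}

We shall fix the gauge in two steps, checking at each one that no field equation is lost.

The Hamiltonian constraint is $E_m=E$. Since $\pi_\varphi=v\cN(E_m,Y,s)$ identically, it can be replaced by
\begin{equation}\label{hc}
\pi_\varphi-v\cN(E,Y,s)=0 .
\end{equation}
By Eq.~\eqref{dN} this only rescales the multiplier to $N'=N\vartheta/\Gamma$. Take as slices the level sets $\varphi=T(t)$. On them $Y$ does not depend on $\pi_\varphi$, so the equation for $\dot\varphi$ reads $N'=\dot T$. Moreover
\begin{equation}\label{Y}
j_i=\pi_\alpha D_i\chi^\alpha,\qquad Y=v^{-2}q^{ij}j_ij_j .
\end{equation}
The momentum constraint and the equations for $(q,\pi,\chi^\alpha,\pi_\alpha)$ no longer contain $\pi_\varphi$. They follow from
\begin{equation}\label{Sp}
S'=\int\!\dd t\left[\int\left(\pi\cdot\dot q+\pi_\alpha\dot\chi^\alpha+\dot T\,v\cN\right)-\cC(\vec N)\right],
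\end{equation}
and Eq.~\eqref{hc} becomes the definition of $\pi_\varphi$.

The only equation left out is the one for $\dot\pi_\varphi$, namely $\nabla_\mu(nu^\mu)=0$. The retained equations include all of Einstein's equations and $u^\mu\partial_\mu s=0$. The Bianchi identity then gives
\[
0=-u_\nu\nabla_\mu T^{\mu\nu}=\vartheta\nabla_\mu(nu^\mu)+n\tau u^\mu\partial_\mu s ,
\]
so the omitted equation holds too.

Next, restrict $q$ in $S'$ to the form~\eqref{gauge}, with $h$ regular. At a stationary point of the restricted action all the equations of $S'$ hold, except that $\mathcal E^{ij}\equiv\delta S'/\delta q_{ij}$ is only known to annihilate the variations of $v$ and $h$. Decompose $\mathcal E$ as in Eq.~\eqref{mom}. By Eq.~\eqref{sympl} its only nonzero component is a vector $W'\in\cX$. Now $S'$ is invariant under time dependent diffeomorphisms of $\Sigma$. When the other equations hold, the corresponding Noether identity reduces to
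\[
0=\int\mathcal E\cdot\lie_\xi q=\int W'\cdot\Fo\xi\qquad\text{for all }\xi .
\]
Regularity gives $W'=0$, and hence $\mathcal E=0$.

Finally, write $\vec N=\xi+C$, with $\xi\in\cX$ and $\Lo C=0$. Neither $\xi$ nor $W$ carries a time derivative. Varying $\xi$ gives Eq.~\eqref{W}, which determines $W$. Varying $W$ prescribes $\Fo\xi$, which determines $\xi$. Both fields are thus auxiliary and can be eliminated from the action by their own equations, in the manner of Faddeev and Jackiw~\cite{FJ}. Introducing the momentum $\Pi_T$ and a homogeneous multiplier $\mathsf N$, we arrive at
\begin{equation}\label{action}
S=\int\!\dd t\left[\Pi_T\dot T+\int\left(-\tfrac23\Theta\dot v+\Pi\cdot\dot h+\pi_\alpha\dot\chi^\alpha\right)-\mathsf N(\Pi_T+H)-Q(C)\right],
\end{equation}
\begin{equation}\label{H}
\boxed{\;H=-\int v\,\cN\!\left(\frac{\Theta^2}{3}+\frac R2-\frac{2\tr\cA^2}{v^2},\ \frac{\hat g^{ij}j_ij_j}{v^{8/3}},\ s\right).\;}
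\end{equation}
Here $Q(C)\equiv\cC(C)$, and both $Q$ and $H$ are evaluated on the solution $W$ of Eq.~\eqref{W}. This proves our main result:

\begin{quote}\em
Consider a smooth history of $(T,v,\Theta,h,\Pi,\chi^\alpha,\pi_\alpha)$ with $\dot T>0$, $v>0$, $(E,Y,s)\in\cO$ and $h$ regular; the last condition holds if $|h|\le1/3$. The history makes the action~\eqref{action} stationary, for some $\Pi_T$, $\mathsf N$ and $C$, if and only if it comes from a solution of the Einstein and Schutz equations with $\varphi=T$ and spatial metric~\eqref{gauge}. The lapse of that solution is $N=\dot T\,\Gamma/\vartheta$.
\end{quote}

The slicing requires the level sets of $\varphi$ to be spacelike. This is true for any $C^1$-small perturbation of a homogeneous solution on a compact time interval. The spatial gauge can be reached on an open set of metrics that contains every metric~\eqref{gauge} with regular $h$, and in particular the whole conformal class of $\gamma$. Locally it fixes the coordinates up to a finite dimensional freedom labelled by the fields $C$ (Appendix~\ref{app:gauge}). Up to that freedom, the variables in Eq.~\eqref{action} are gauge invariant to all orders.

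Constant curvature was used only for the bound~\eqref{bound}. For regular $h$, the result holds with any reference metric $\gamma$ on $\Sigma$.

\subsection{Residual Constraints}

Besides $\Pi_T+H=0$, only the finitely many constraints $Q(C)=0$ remain. For $K<0$ there are none. If $C$ is a Killing field, then $\Mo C=\lie_Ch$ is TT, and
\begin{equation}
Q(C)=\int\left(\tfrac23v\,\lie_C\Theta+\Pi\cdot\lie_Ch+\pi_\alpha\lie_C\chi^\alpha\right).
\end{equation}
This is exactly quadratic and generates the isometry. These are the familiar linearization stability conditions~\cite{Moncrief}.

Among compact spaces of constant curvature, only $S^3$ has further conformal Killing fields. They are the gradients of the four dipole harmonics $x^m$, on which $\Delta_K$ vanishes. To remove the associated constraints we impose $\int vx^m=0$. For $h=0$ this can be arranged for every $v>0$ by a conformal transformation~\cite{Hersch}. The dipole part $\theta_nx^n$ of $\Theta$ then drops out of Eq.~\eqref{sympl}. The constraints $Q(Dx^m)$ are affine in $\theta_n$, and at $h=0$ their matrix is
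\[
\frac{\partial Q(Dx^m)}{\partial\theta_n}=\frac23\int v\,Dx^m\cdot Dx^n ,
\]
which is positive definite for every $v>0$. On the open set where the matrix is invertible, the argument of Sec.~\ref{sec:red} applies with $(W,\theta_n)$ in place of $W$. The dipoles of $v$ and $\Theta$ are thereby eliminated exactly. The formulas below are written before this optional step.

\subsection{Background and Perturbations}

We separate the spatial averages,
\begin{equation}\label{split}
v=a^3+\delta v,\qquad\Theta=\bT+\theta,\qquad\chi^\alpha=\bar\chi^\alpha+\delta\chi^\alpha,\qquad\pi_\alpha=\bar\pi_\alpha+\delta\pi_\alpha .
\end{equation}
This is an orthogonal projection, so the kinetic term of Eq.~\eqref{action} splits without cross terms. The canonical pairs are
\[
(T,\Pi_T),\quad(a,\Pi_a=-2Va^2\bT),\quad(\bar\chi^\alpha,V\bar\pi_\alpha),\qquad
(\delta v,-\tfrac23\theta),\quad(h,\Pi),\quad(\delta\chi^\alpha,\delta\pi_\alpha).
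\]
Their brackets receive no corrections at any order. No equation of motion has been imposed on the averages.

Suppose that $p$ is analytic. Take $(v,h,\chi^\alpha)$ in the Sobolev space of order $l+2$ and their momenta in that of order $l+1$, with $l\ge2$. These spaces and the one of order $l$ are Banach algebras. The operator $\Fo$ is polynomial in $h$ and invertible at $h=0$. Hence $W$, $E$ and $Y$ depend analytically on the fields near a homogeneous point with data in $\cO$. The function $\cN$ is analytic there by the implicit function theorem. It follows that the Taylor series $H=\sum_mH^{(m)}$ in the perturbations converges in a ball.

Anisotropic backgrounds require only a different projection. On $T^3$ and on $S^3=SU(2)$, the traceless symmetric tensors invariant under (left) translations are TT. Averaging $h$ and $\Pi$ over the group moves these modes into the background, which becomes a Bianchi I or IX model. The split is again exactly canonical. Since $H$ is invariant under the group, it has no term linear in the remaining perturbations. Every Bianchi I metric is regular, because $\Fo$ then has constant coefficients and an invertible symbol. A Bianchi IX metric is regular if $|h|\le1/3$, and beyond that with finitely many exceptions on each segment $\lambda h$.

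\section{Second and Third Order Hamiltonians}
\label{sec:exp}

We now expand around a Friedmann background. The zeroth order term is
\begin{equation}\label{H0}
H^{(0)}=-Va^3\,n(\bar E,\bar s),\qquad \bar E\equiv\frac{\bT^2}{3}+\frac{3K}{a^2}.
\end{equation}
From here on, thermodynamic quantities without arguments are evaluated at $(\rho,s)=(\bar E,\bar s)$. This defines them as functions on phase space. It does not impose the Friedmann equation, which would be $\Pi_T+H^{(0)}=0$.

Since $Y$ starts at second order, Eq.~\eqref{dN} gives, through third order,
\begin{equation}\label{Hexp}
H=-\int v\left[n(E,s)-\frac{Y}{2\,n(E,s)\,\vartheta(E,s)^2}\right].
\end{equation}
With $e\equiv E-\bar E$, the Taylor expansion of the particle density is
\[
n(E,s)=n+\frac{e-n\tau\delta s-\cW_2-\cW_3-\dots}{\vartheta},\qquad
\cW_m\equiv-\frac{\vartheta}{m!}\left(e\,\partial_\rho+\delta s\,\partial_s\right)^mn .
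\]
Equation~\eqref{thermo} and the Maxwell relation $n^2\,\partial\tau/\partial n|_s=c_s^2n\tau+\iota$ give
\begin{gather}
\cW_2=\frac{c_s^2e^2+2(n\tau+\iota)e\,\delta s}{2w}-\left(\frac\cS2+\frac{n\tau^2}{\vartheta}\right)\delta s^2,\qquad
\cS\equiv\frac{c_s^2n\tau^2+2\iota\tau}{\vartheta}-n\left.\frac{\partial\tau}{\partial s}\right|_n,\label{W2}\\
\delta\ln(n\vartheta^2)=\frac{(1+2c_s^2)e+(n\tau+2\iota)\delta s}{w}.
\end{gather}

Let $z\equiv\delta v/(3a^3)$, $f\equiv\bar\pi_\alpha\delta\chi^\alpha$ and $j_2\equiv\delta\pi_\alpha D\delta\chi^\alpha$. Then, exactly,
\[
j=Df+j_2,\qquad I=D\left(\tfrac23a^3\theta+f\right)+2a^3zD\theta+j_2 .
\]
For any scalar $\psi$ one has $\dv\Lo D\psi=\tfrac43D\Delta_K\psi$. The first order solution $X$ of Eq.~\eqref{W} is therefore
\begin{equation}
X=D\psi,\qquad \psi=\Delta_K^{-1}\left(\tfrac14a^3\theta+\tfrac38f\right),\qquad \sigma_1\equiv\Pi+\Lo X,
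\end{equation}
where $\Delta_K^{-1}$ is set to zero on the dipoles of $S^3$. The second order solution $X_2$ enters $H^{(3)}$ only through $\int\sigma_1\cdot\Lo X_2$. This integral is given by Eq.~\eqref{W} with $\xi=X$:
\begin{equation}\label{X2}
\int\sigma_1\cdot\Lo X_2=-\int\left[X\cdot\left(2a^3zD\theta+j_2\right)+\sigma_1\cdot\left(\lie_Xh-\tfrac23h\dv X\right)\right].
\end{equation}
Through third order $\tr\cA^2=|\sigma|^2+2\tr(h\sigma^2)$. With the curvature expansion of Appendix~\ref{app:curv}, the first two orders of $e$ are
\begin{align}
e_1&=\tfrac23\bT\theta-\frac{2\Delta_Kz}{a^2},\\
e_2&=\frac{\theta^2}{3}+\frac{15Kz^2+10z\Delta z+5|Dz|^2+2h^{ij}D_iD_jz+\tfrac12r_2}{a^2}-\frac{2|\sigma_1|^2}{a^6}.
\end{align}
The tensor self-couplings are contained in
\begin{align}
r_2&=-\tfrac14\left(|Dh|^2+2K|h|^2\right)-\tfrac12D_iD_j(h^2)^{ij}+\tfrac16\Delta|h|^2,\label{r2}\\
r_3&=\tfrac14h^{ij}D_ih^{kl}D_jh_{kl}+\tfrac12h^{ij}D^kh_i{}^lD_kh_{jl}-\tfrac12h^{ij}D_ih^{kl}D_kh_{jl}+\tfrac16K\tr h^3 .\label{r3}
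\end{align}

We insert these expressions in Eq.~\eqref{Hexp}, using Eq.~\eqref{intR} for $\int vR$. The first order term vanishes, because $z$, $e_1$ and $\delta s$ have zero mean. With $\cW_2$ and $\cW_3$ evaluated at $e=e_1$, the next two terms are
\begin{equation}\label{H2}
\begin{split}
\vartheta H^{(2)}=\int\bigg\{&a^3\left[\cW_2+3n\tau z\,\delta s-2\bT z\theta-\frac{\theta^2}{3}\right]+az\Delta_Kz+\frac{16\,\Delta\psi\,\Delta_K\psi}{3a^3}+\frac{|Df|^2}{2a^5w}\\
&+\frac{2|\Pi|^2}{a^3}+\frac a8\left(|Dh|^2+2K|h|^2\right)\bigg\},
\end{split}
\end{equation}
\begin{equation}\label{H3}
\begin{split}
\vartheta H^{(3)}=\int\bigg\{&a^3\left[\cW_3+3z\cW_2+\frac{c_s^2e_1+(n\tau+\iota)\delta s}{w}\,e_2-z\theta^2\right]\\
&-a\left[5Kz^3-5z|Dz|^2-h(Dz,Dz)+\tfrac12zr_2+\tfrac12r_3\right]\\
&+\frac2{a^3}\Big[2\tr(h\sigma_1^2)-3z|\sigma_1|^2-2X\cdot\left(2a^3zD\theta+j_2\right)
-2\sigma_1\cdot\left(\lie_Xh-\tfrac23h\dv X\right)\Big]\\
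&+\frac1{2a^5w}\left[2Df\cdot j_2-h(Df,Df)-|Df|^2\left(5z+\frac{(1+2c_s^2)e_1+(n\tau+2\iota)\delta s}{w}\right)\right]\bigg\}.
\end{split}
\end{equation}
Equation~\eqref{H3} contains every cubic coupling among the scalar, tensor, entropy and vorticity variables, for any $K$. It governs the second order perturbations. As in Ref.~\cite{VFP}, the vorticity is bilinear in the canonical variables, and it enters through $j_2$.

\section{Comparison with Other Methods}
\label{sec:comp}

Let us first recover Ref.~\cite{VFP}. Put $n_T\equiv\Pi_T/(Va^3)$. To second order, the constraint $\Pi_T+H=0$ is equivalent to
\begin{equation}
Va^3\rho(n_T,\bar s)-3VKa-\frac{\Pi_a^2}{12Va}+\vartheta H^{(2)}=0,
\end{equation}
whose first three terms are the background Hamiltonian of that work. Where $\bT\ne0$, the change of variables of Appendix~\ref{app:ms} turns the scalar part of $\vartheta H^{(2)}$ into
\begin{equation}\label{MS}
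\int\left[\frac{c_s^2\bT^2}{18a^3w}\,\Pi_\zeta\Delta\Delta_K^{-1}\Pi_\zeta-\frac{\iota\bT}{3w}\,\Pi_\zeta\,\delta s-\frac{9aw}{2\bT^2}\,\zeta\Delta_K\zeta-\frac{a^3\cS}{2}\,\delta s^2\right].
\end{equation}
This is their second order Hamiltonian.\footnote{The definition of $\cS$ in the preprint of Ref.~\cite{VFP} has an extra factor $n$ in its first term. This appears to be a misprint, since the equation from which it is read off there agrees with Eq.~\eqref{W2}.} Its pole at $\bT=0$ comes from the change of variables. Equations~\eqref{H}, \eqref{H2} and~\eqref{H3} are smooth wherever $w>0$, including the bounce or the recollapse of a closed universe.

Exact reductions with a fluid can also be obtained by using the flow lines as spatial coordinates~\cite{DM,KSG,BK}. The Hamiltonian is then local, but all six components of $q$ remain dynamical and also encode the displacements of the fluid. In Eq.~\eqref{action} the fields are those of cosmological perturbation theory: one scalar, the two tensor polarizations and the advected potentials. Reductions in a constant mean curvature slicing~\cite{York,FM} isolate the tensor modes too, but require the solution of the nonlinear Lichnerowicz equation. Here the Hamiltonian constraint is solved pointwise, and the only differential equation to be solved is linear.

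Compared with Ref.~\cite{Kaya}, Eq.~\eqref{H} is exact in the presence of tensor modes and does not presuppose a background solution. Compared with the general scheme of Ref.~\cite{Thiemann}, it is specific to fluids. In exchange it is explicit, it holds on a stated domain, and for analytic $p$ its expansion converges.

\section{Conclusions}

We have constructed the exact Hamiltonian, Eq.~\eqref{H}, for a homogeneous universe and its perturbations, with a generic fluid and compact sections of any curvature. No background equation enters. Its one nonlocal ingredient is the solution of Eq.~\eqref{W}, which exists for generic tensor perturbations and is given by a convergent series for $|h|\le1/3$. The Hamiltonian of Ref.~\cite{VFP} is its quadratic truncation, and the next order is Eq.~\eqref{H3}.

The result has limits. The gauge covers an open set of geometries, and we have not shown that it covers all of them or that distant gauge copies are absent. The constant $1/3$ is not claimed to be optimal. The convergence statements concern the Hamiltonian and not its solutions. Finally, the reduction is classical. Quantization still requires a factor ordering and a regularization, and classically equivalent variables can lead to different quantum theories~\cite{dCMP}. A natural next step is to use Eq.~\eqref{H3} to compute non-Gaussianities on a quantized, spatially curved background.

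\appendix

\section{Bound on the Faddeev-Popov Operator}
\label{app:bound}

We prove Eq.~\eqref{bound}. Decompose
\[
B_{ij}\equiv D_iW_j=S_{ij}+A_{ij}+\tfrac13d\,\gamma_{ij},
\]
with $S$ symmetric and traceless, $A$ antisymmetric and $d=\dv W$. Primes denote the same quantities for $\xi$. Since $\Lo W=2S$, Eq.~\eqref{M} gives
\[
\Lo W\cdot\Mo\xi=2D^iW^j\,\xi^kD_kh_{ij}+4\tr(hSB')-\tfrac43(h\cdot S)(d'+h\cdot S').
\]
In the first term we integrate $D_k$ by parts and use $[D_k,D_i]W_j=K(\gamma_{kj}W_i-\gamma_{ij}W_k)$. We then integrate $D_i$ by parts. This last step produces no derivative of $h$, because $h$ is transverse. We obtain
\[
\int D^iW^j\,\xi^kD_kh_{ij}=\int\left[\tr(hB'B)-d'\,h\cdot S-Kh(W,\xi)\right].
\]
Expanding $B$ and $B'$, and noting that $\tr(hA'S)=-\tr(hSA')$, we arrive at the identity
\begin{equation}\label{id}
\begin{split}
\int\Lo W\cdot\Mo\xi=\int\Big[&6\tr(hSS')+2\tr(hAA')-2Kh(W,\xi)+2\tr(hS'A)+\tfrac23d\,h\cdot S'\\
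&+2\tr(hSA')-\tfrac43d'\,h\cdot S-\tfrac43(h\cdot S)(h\cdot S')\Big].
\end{split}
\end{equation}

The terms obey the pointwise inequalities
\begin{equation}\label{alg}
\begin{aligned}
|h(x,y)|&\le\sqrt{2/3}\,|h||x||y|, &\qquad |\tr(hAA')|&\le|h||A||A'|/\sqrt6,\\
|\tr(hSS')|&\le|h||S||S'|/\sqrt6, & |\tr(hSA')|&\le|h||S||A'|/\sqrt2 .
\end{aligned}
\end{equation}
The first is the bound on the eigenvalues of a traceless symmetric $3\times3$ matrix. The second follows from it, because $\tr(hAA')=h(x,x')$ for the dual vectors, which satisfy $|A|^2=2|x|^2$. For the third, $\tr S^4=|S|^4/2$ shows that the traceless part of $S^2$ has norm $|S|^2/\sqrt6$. This proves the case $S'=S$, and a symmetric bilinear form has the same norm as its quadratic form. For the last, $\tr(hSA')=\tfrac12h\cdot[S,A']$, and in an eigenbasis of $S$ one sees that $|[S,A']|\le\sqrt2|S||A'|$.

It remains to control $A$, $d$ and $W$ by $S$. Integration by parts gives $\int\tr B^2=\|d\|^2-2K\|W\|^2$, that is,
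\begin{equation}\label{korn}
\|S\|^2=\|A\|^2+\tfrac23\|d\|^2-2K\|W\|^2 .
\end{equation}
We claim that, for $W\in\cX$,
\begin{equation}\label{mn}
\|A\|^2+\tfrac23\|d\|^2\le m_1\|S\|^2,\qquad \|A\|^2+2|K|\,\|W\|^2\le m_2\|S\|^2,
\end{equation}
with $(m_1,m_2)=(1,1)$ for $K\le0$ and $(9/5,13/5)$ for $K>0$.

For $K\le0$ this is immediate from Eq.~\eqref{korn}. For $K>0$, lift $W$ to $S^3$. Averaging over the covering group shows that the lift is orthogonal to all conformal Killing fields of $S^3$. The Hodge Laplacian has eigenvalues $(l+1)^2K$ on transverse fields and $l(l+2)K$ on gradients, with $l\ge1$. In both families $l=1$ consists of conformal Killing fields, so only $l\ge2$ occurs in $W$. Its transverse and longitudinal parts thus obey $2\|A\|^2\ge9K\|W_T\|^2$ and $\|d\|^2\ge8K\|W_L\|^2$. Hence $\|A\|^2+\tfrac23\|d\|^2\ge\tfrac92K\|W\|^2$. Equation~\eqref{korn} then gives $2K\|W\|^2\le\tfrac45\|S\|^2$, and Eq.~\eqref{mn} follows.

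We now apply Eqs.~\eqref{alg} and~\eqref{mn} and the Cauchy-Schwarz inequality to Eq.~\eqref{id}. In units of $\eta\|S\|\|S'\|$, the first term is at most $\sqrt6$. The second and third together are at most $\sqrt{2/3}\,m_2$. The fourth and fifth are at most $\sqrt{8m_1/3}$, the sixth and seventh at most $\sqrt{14m_1/3}$, and the last at most $4\eta/3$. Therefore
\[
\left|\int\Lo W\cdot\Mo\xi\right|\le\left(c_0\eta+\tfrac43\eta^2\right)\|S\|\|S'\|,\qquad
c_0=\sqrt6+\sqrt{\tfrac23}\,m_2+\frac{\sqrt8+\sqrt{14}}{\sqrt3}\sqrt{m_1}.
\]
One finds $c_0<7.1$ for $K\le0$ and $c_0<9.7$ for $K>0$. Since $\|\Lo W\|\|\Lo\xi\|=4\|S\|\|S'\|$, Eq.~\eqref{bound} follows. For $K\le0$ and $\eta\le1/2$ one may take $r=0.98$.

\section{Existence of the Spatial Gauge}
\label{app:gauge}

The argument is the usual one for a local slice. Let $q_0$ have the form~\eqref{gauge} with $h$ regular. For $q$ near $q_0$ in $C^{1,\epsilon}$ and $\xi$ small in $C^{2,\epsilon}$, with $0<\epsilon<1$, let $\Phi=\exp_\gamma\xi$ and $\gamma'=\Phi^*\gamma$. Define
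\[
F(\xi,q)\equiv\dv_{\gamma'}\left(\frac{3q}{\tr_{\gamma'}q}\right).
\]
The metric $\Phi_*q$ has the form~\eqref{gauge} if and only if $F=0$. The map $F$ is a differential expression with smooth coefficients, of second order in $\xi$ and first order in $q$. It is therefore smooth into $C^{0,\epsilon}$. Its derivative in $\xi$ at $(0,q_0)$ is $\Fo/2$, which is an isomorphism between the H\"older versions of $\cX$ by regularity and the Schauder estimates.

For each small value of the conformal Killing part of $\xi$, the implicit function theorem gives a unique small $\xi$ for which the projection of $F$ on $\cX$ vanishes. Then $F$ lies in the finite dimensional kernel of $\Lo$. On the other hand, $F$ is the $\gamma'$-divergence of a $\gamma'$-traceless tensor, so it is $\gamma'$-orthogonal to the pullback of that kernel by $\Phi$. For small $\xi$ these two facts imply $F=0$. By elliptic regularity $\Phi$ is smooth when $q$ is, and it depends smoothly on any parameter in $q$, such as time.

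\section{Expansion of the Spatial Curvature}
\label{app:curv}

Since $\hat g$ and $\gamma$ have the same volume form, the difference $\mathcal F^k_{ij}$ of their connections obeys $\mathcal F^k_{kj}=0$ and $\hat g^{ij}\mathcal F^k_{ij}=-D_i\hat g^{ik}$. The scalar curvature of $\hat g$ is then
\begin{equation}\label{Rhat}
\hat R=2K\gamma_{ij}\hat g^{ij}-D_iD_j\hat g^{ij}
+\hat g^{il}\hat g^{jm}\hat g^{kn}D_i\hat g_{jk}\left(\tfrac12D_m\hat g_{ln}-\tfrac14D_l\hat g_{mn}\right).
\end{equation}
From Eq.~\eqref{gauge},
\[
\hat g=\gamma+h+\tfrac16|h|^2\gamma+\dots,\qquad
\hat g^{-1}=1-h+h^2-\tfrac16|h|^2+\dots,\qquad
\tr\hat g^{-1}=3+\tfrac12|h|^2-\tfrac23\tr h^3+\dots
\]
There is no first order term in $\hat R$. A TT tensor satisfies $D^iD_jh_{ik}=3Kh_{jk}$, so that
\[
D_ih_{jk}D^jh^{ik}=D_iD_j(h^2)^{ij}-3K|h|^2 .
\]
With this relation the second order term is the $r_2$ of Eq.~\eqref{r2}.

At third order, the term $|h|^2\gamma/6$ of $\hat g$ does not contribute to the last term of Eq.~\eqref{Rhat}, since $h$ is TT. Call $T_1,T_2,T_3$ the three derivative monomials of Eq.~\eqref{r3}, and let $T_4=h^{ij}D^kh_i{}^lD_lh_{jk}$. Up to a divergence, the cubic term is
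\[
\tfrac14T_1+\tfrac12T_2-T_3-\tfrac12T_4-\tfrac43K\tr h^3 .
\]
One integration by parts gives $\int(T_3+T_4)=-3K\int\tr h^3$, which leads to Eq.~\eqref{r3}. Only the integral of $r_3$ is needed.

As a check, take a left invariant $h$ on the unit $S^3$. Then $|Dh|^2=6|h|^2$, $T_1=-6\tr h^3$ and $T_2=T_3=3\tr h^3$. Our formulas give $\hat R=6-2|h|^2-\tfrac43\tr h^3$. This agrees with the expansion of the exact Bianchi IX value $(6-4|h|^2)\det(1+h)^{-2/3}$.

Finally, put $\omega=\tfrac13\ln(1+3z)$, so that $q=a^2e^{2\omega}\hat g$ and
\[
a^2R=e^{-2\omega}\left[\hat R-4D_i(\hat g^{ij}D_j\omega)-2\hat g^{ij}D_i\omega D_j\omega\right].
\]
Through second order this is
\begin{equation}
a^2R=6K-4\Delta_Kz+30Kz^2+20z\Delta z+10|Dz|^2+4h^{ij}D_iD_jz+r_2 .
\end{equation}
The integral is $\int vR=a\int e^\omega(\hat R+2\hat g^{ij}D_i\omega D_j\omega)$. Through third order,
\begin{equation}\label{intR}
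\int vR=a\int\left[6K\left(1-z^2+\tfrac53z^3\right)+(1+z)r_2+r_3+2(1-5z)|Dz|^2-2h(Dz,Dz)\right].
\end{equation}

\section{Mukhanov-Sasaki Form}
\label{app:ms}

We derive Eq.~\eqref{MS} for the scalar modes with $\Delta_K\ne0$, assuming $\bT\neq0$. In this appendix we drop the bar on $\Theta$, and set $k=K/a^2$, $\lap=\Delta/a^2$ and $\lap_K=\lap+3k$. A dot means $\vartheta\,\dd/\dd T$.

Two changes of variables will be used. First, let $x$ be a background variable. A term in the action equal to $\dot x-\vartheta\{x,H^{(0)}\}$ times an expression quadratic in the perturbations is removed by a second order shift of the background. This device goes back to Refs.~\cite{PP,VFP}; see also Ref.~\cite{CMM}. It allows us to substitute in the quadratic action the brackets computed from Eq.~\eqref{H0},
\[
\dot a\to\frac{\Theta a}{3},\qquad\dot\Theta\to3k-\frac{3w}{2},\qquad\dot{\bar s}\to0,\qquad\dot{\bar\pi}_s\to-a^3n\tau,
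\]
with the other $\bar\pi_\alpha$ constant. These imply $\dot n\to-\Theta n$ and $\dot w\to-(1+c_s^2)\Theta w$. Second, $H^{(2)}$ does not contain $\delta\pi_\alpha$, so terms proportional to $\delta\dot\chi^\alpha$ are absorbed by a shift of $\delta\pi_\alpha$. We write $\simeq$ for equality up to these changes and total derivatives.

Define
\[
\cV=-\frac{f}{a^3w},\qquad \lap_K\varsigma=\theta-\tfrac32w\cV,\qquad
\Psi=z-\frac{\Theta\varsigma}{3},\qquad \cU=z+\frac{\Theta\cV}{3},\qquad \delta_c=-2\lap_K\Psi .
\]
Then $\psi=a\varsigma/4$, $e_1=\delta_c+\Theta w\cV$ and $\dot\cV\simeq c_s^2\Theta\cV+\tau\delta s/\vartheta$. By Eqs.~\eqref{action} and~\eqref{H2}, the scalar Lagrangian density is $\delta\pi_\alpha\delta\dot\chi^\alpha+a^3\ell$, with
\[
\ell\simeq-2\theta\dot z+\frac{\theta^2}{3}-\frac{\lap\varsigma\,\lap_K\varsigma}{3}-z\lap_Kz-3n\tau z\,\delta s-\cW_2+\frac w2\cV\lap\cV .
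\]

We eliminate $\theta$ and $\varsigma$ in favor of $\Psi$, and use
\[
-3w\cV\dot z\simeq3n\tau z\,\delta s,\qquad
-\frac6\Theta\dot z\,\lap_Kz\simeq\left(1-\frac{3\dot\Theta}{\Theta^2}\right)z\lap_Kz .
\]
We then put $z=\cU-\Theta\cV/3$. The coefficient of $\cV\delta_c$ is $(\dot\Theta+3w/2-3k)/\Theta\simeq0$, and there remains
\begin{equation}\label{ell}
\ell\simeq\frac6\Theta\dot\cU\,\lap_K\Psi+\frac{9w}{2\Theta^2}\cU\lap_K\cU+\frac{9k}{\Theta^2}(\Psi-2\cU)\lap_K\Psi-\frac{c_s^2\delta_c^2}{2w}-\frac{\iota\,\delta_c\,\delta s}{w}+\ell_\chi,
\end{equation}
where
\[
\ell_\chi=-\frac w2\left(\dot\Theta+c_s^2\Theta^2\right)\cV^2-(n\tau+\iota)\Theta\cV\delta s+\left(\frac\cS2+\frac{n\tau^2}{\vartheta}\right)\delta s^2 .
\]
Adding to $a^3\ell_\chi$ the time derivative of $a^3(w\Theta\cV^2/2-n\tau\cV\delta s)$ shows that $\ell_\chi\simeq\cS\delta s^2/2$.

Finally, introduce the variables of Ref.~\cite{VFP},
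\[
\zeta=\cU-\frac{2k\Psi}{w},\qquad \Pi_\zeta=\frac{6a^3}{\Theta}\lap_K\Psi .
\]
The kinetic term becomes
\[
\frac6\Theta\dot\cU\,\lap_K\Psi\simeq\frac{\Pi_\zeta\dot\zeta}{a^3}+\frac{6k}{w}\left(c_s^2+\frac{\dot\Theta}{\Theta^2}\right)\Psi\lap_K\Psi .
\]
In Eq.~\eqref{ell} the terms $\zeta\lap_K\Psi$ and $\Psi\lap_K\Psi/\Theta^2$ now cancel, and
\[
\ell\simeq\frac{\Pi_\zeta\dot\zeta}{a^3}-\frac{2c_s^2}{w}\lap\Psi\,\lap_K\Psi+\frac{2\iota}{w}\delta s\,\lap_K\Psi+\frac{9w}{2\Theta^2}\zeta\lap_K\zeta+\frac\cS2\delta s^2 .
\]
Expressing $\Psi$ through $\Pi_\zeta$, we read off the Hamiltonian~\eqref{MS}.

\end{document}
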